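\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{quoted}[1]{\par\bigskip\noindent{\bf #1}\ \it}{\par\bigskip}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\bf Precise rates in the invariance principle\\ under a second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\sc Abstract.}\quad Let $S_n$ and $T_n$ be random walks in $\mathbb R^d$ whose
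steps $X$ and $Y$ have mean zero and identity covariance, and let $\Delta(t)$ be
the difference of their second moment matrices truncated at level $t$. With no
further assumption, we prove that
$$
\sup_{\rm couplings}\ \frac1n\sum_{k=1}^n\pr\{|S_k-T_k|\le a\}
=\exp\Big\{-\int_a^{\sqrt n}\|\Delta(t)\|\frac{dt}t\Big\}+o(1)
$$
as $a\to\infty$, uniformly in $n\ge a^2$, where $\|\cdot\|$ is a universal norm.
One coupling is asymptotically optimal for all $a$ and $n$. We also find, for
every nondecreasing rate $a_n$, the necessary and sufficient condition for a
coupling with $S_n-T_n=O_P(a_n)$. In particular, $S_n$ can be approximated by a
Wiener process with error $O_P(\sqrt n/(\log n)^\gamma)$, $O_P(n^\gamma)$ or
$O_P(1)$ if and only if $\ep|X|^2\ind\{|X|>t\}$ is, respectively,
$o(1/\log\log t)$, $o(1/\log t)$ or integrable against $dt/t$ at infinity. The
first of these is the condition in Zhang's (2006) theorem on precise rates in the
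law of the iterated logarithm.

\bigskip
{\bf Keywords:} Sums of i.i.d.\ random vectors,\quad strong approximation,\quad
optimal coupling,\quad truncated variance.

\bigskip
{\bf AMS subject classification:} Primary 60F17, Secondary 60F15, 60G50.

\section{Introduction and main results.}

Let $\{X,X_n;n\ge1\}$ and $\{Y,Y_n;n\ge1\}$ be two sequences of i.i.d.\ random
vectors in $\mathbb R^d$, with partial sums $S_n$ and $T_n$. Unless the contrary
is stated, we assume that
\begin{equation}\label{mom}
\ep X=\ep Y=0,\qquad \ep XX^\top=\ep YY^\top=I .
\end{equation}
A {\it coupling} is a joint law of the two whole sequences. Let $W$ be a standard
Wiener process, $\log x=\ln(x\vee e)$, and
$$\delta(t)=\ep|X|^2\ind\{|X|>t\}.$$
For $d=1$, Strassen (1964) explained the law of the iterated logarithm by a
coupling in which
$$S_n-W(n)=o(\sqrt{n\log\log n})\quad a.s.,$$
and Major (1976b) showed that no better rate holds for all laws with two moments.
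Finer statements involve the variance $\delta(t)$ that is lost by truncation. The
next two results are of this kind. The first is due to Major (1979). The second
is a case of a theorem of Zhang (2006), which extends work of Gut and
Sp\u ataru (2000).

\begin{quoted}{Theorem A}
Let $d=1$. One can construct independent centered normal variables, whose
variances are suitable truncated variances of $X$, such that their partial sums
differ from $S_n$ by $o(\sqrt n)$ a.s.
\end{quoted}

\begin{quoted}{Theorem B}
Let $d=1$. If
\begin{equation}\label{zhang}
\delta(t)=o(1/\log\log t)\quad\mbox{as }t\to\infty,
\end{equation}
then
$$\lim_{\epsilon\searrow1}\sqrt{\epsilon^2-1}\sum_{n=1}^\infty\frac1n
\pr\big\{|S_n|\ge\epsilon\sqrt{2n\log\log n}\big\}=1 .$$
This limit in turn implies $\liminf_{t\to\infty}\delta(t)\log\log t=0$.
\end{quoted}

Both rest on a comparison of the walk with a Gaussian process whose variance has
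been corrected; see also Feller (1946) and Einmahl (1989). The question behind
them is how close a given walk can be kept to $W$ itself, or to another given
walk. For the maximal error, polynomial rates are decided by the largest
summands. If $p>2$, the rate $o(n^{1/p})$ a.s.\ is possible exactly when
$\ep|X|^p<\infty$ (Koml\'os, Major and Tusn\'ady 1975, 1976, Major 1976a; see Li
and Wu 2026 for the present state of that theory). A large summand, however, need
only disturb a coupling for a short time.

In this paper we determine the best possible error at a {\it typical} time, for
every pair of laws satisfying (\ref{mom}). Put
$$\Delta(t)=\ep\big[XX^\top\ind\{|X|>t\}\big]-\ep\big[YY^\top\ind\{|Y|>t\}\big].$$
We write $|H|$ for the operator norm of a matrix $H$. In Section 2 we construct a
second norm $\|\cdot\|$ on the symmetric $d\times d$ matrices, which depends on
$d$ only. With this norm, let
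$$\Lambda(a,n)=\int_a^{a\vee\sqrt n}\|\Delta(t)\|\,\frac{dt}t .$$

\begin{theorem}\label{th1}
Suppose that (\ref{mom}) holds. There is a coupling such that
\begin{equation}\label{T1.1}
\lim_{a\to\infty}\ \sup_{n\ge1}\Big|\frac1n\sum_{k=1}^n\pr\{|S_k-T_k|\le a\}
-e^{-\Lambda(a,n)}\Big|=0 .
\end{equation}
Conversely, no coupling does better, even if it is chosen for the given $a$
and $n$:
\begin{equation}\label{T1.2}
\limsup_{a\to\infty}\ \sup_{n\ge1}\ \sup_{\rm couplings}
\Big(\frac1n\sum_{k=1}^n\pr\{|S_k-T_k|\le a\}-e^{-\Lambda(a,n)}\Big)\le0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Suppose that (\ref{mom}) holds.

{\rm(i)} Let $a_n\to\infty$ be eventually nondecreasing. There is a coupling with
$S_n-T_n=O_P(a_n)$ if and only if
\begin{equation}\label{T2.1}
\int_{a_n}^{a_n\vee\sqrt n}|\Delta(t)|\,\frac{dt}t\to0 ,
\end{equation}
and then there is one with $S_n-T_n=o_P(a_n)$.

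{\rm(ii)} There is a coupling with $S_n-T_n=O_P(1)$ if and only if
\begin{equation}\label{T2.2}
\int_1^\infty|\Delta(t)|\,\frac{dt}t<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
Let $X$ have an arbitrary law on $\mathbb R^d$. For each rate $a_n$ below, a
coupling with $S_n-W(n)=O_P(a_n)$ exists if and only if $\ep X=0$,
$\ep XX^\top=I$ and the condition on the same line holds:
$$
\begin{array}{lll}
{\rm(i)}& a_n=\sqrt n/(\log n)^\gamma,\ \ \gamma>0:\quad &\delta(t)=o(1/\log\log t);\\[2pt]
{\rm(ii)}& a_n=n^\gamma,\ \ 0<\gamma<1/2: &\delta(t)=o(1/\log t);\\[2pt]
{\rm(iii)}& a_n=1: &\ep|X|^2\log|X|<\infty .
\end{array}
$$
\end{theorem}

\begin{remark}
If $d=1$, then $\|h\|=\kappa|h|$ for an absolute constant $\kappa$. The proof
gives $0<\kappa\le\sqrt{2/(\pi e)}/\ln2<0.7$. We have no closed form for
$\kappa$.
\end{remark}

\begin{remark}
By Theorem \ref{th3}, the condition (\ref{zhang}) is equivalent to an invariance
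principle. Theorem \ref{th1} describes what happens when such a condition just
fails. Let $d=1$. If $\delta(t)\sim c/\log\log t$, the largest possible expected
proportion of times $k\le n$ with $|S_k-W(k)|\le\sqrt n/(\log n)^\gamma$ tends to
$e^{-\kappa c\gamma}$. If $\delta(t)\sim c/\log t$, the corresponding proportion
for $|S_k-W(k)|\le n^\gamma$ tends to $(2\gamma)^{\kappa c}$, $0<\gamma<1/2$.
\end{remark}

\begin{remark}
The condition (\ref{T2.2}) classifies i.i.d.\ sequences with two moments up to
coboundaries. It holds if and only if there is a stationary sequence
$(X_n,Y_n,D_n)$, whose first two coordinates are the given i.i.d.\ sequences, with
$X_n-Y_n=D_n-D_{n-1}$. Indeed, this identity makes $S_n-T_n$ tight. For the other
direction, take a weak limit point of the Ces\`aro means of the laws of the
shifts of $(X_n,Y_n,S_n-T_n)_{n\ge1}$.
\end{remark}

The main difficulty is (\ref{T1.2}). The two walks have slightly different
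variances on each dyadic scale, and one must show that no coupling can repair
many scales by giving up the same set of times. We prove this for Gaussian
processes in Section 2, by an induction on the number of scales. In Section 3 we
show that each walk is within $O_P(1)$ of a process which, between the times
$2^M$, is a Gaussian bridge with the appropriate truncated covariance on every
scale. The theorems are proved in Section 4.

Several of the tools are classical. The dyadic scheme in Section 3 is that of
Koml\'os, Major and Tusn\'ady, with maximal couplings in place of quantile
couplings. Lemma \ref{lemTV} is a total variation form of a result of Friedman,
Katz and Koopmans (1966). The moment $\ep X^2\log|X|$ appears in Heyde's (1967)
criterion for the convergence of
$\sum n^{-1}\sup_x|\pr\{S_n\le x\sqrt n\}-\Phi(x)|$, which concerns the marginal
laws only. Our transport distances are analogues of Ornstein's (1974)
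$\bar d$-distance, with positions in place of increments.

Below, $C$ and $c$ are positive constants which may change from line to line. In
Section 2 they depend on $d$ only; later they may also depend on the laws of $X$
and $Y$. We write $\dtv$ for the total variation distance. Couplings which share
a marginal are {\it glued} by making them conditionally independent given that
marginal.

\section{Normal cases.}

Let $\cD_k$ be the family of dyadic subintervals of $[0,1]$ of length $2^{-k}$,
called generation $k$. Let
$\varphi_J(t)=|J|^{-1/2}\operatorname{dist}(t,\mathbb R\setminus J)$ be the
Schauder functions, and let $Z_J$ be independent standard normal vectors. A
{\it profile} is a bounded sequence $s=(s_k)_{k\ge0}$ of nonnegative definite
matrices. Set
$$G^s=\sum_{k\ge0}\ \sum_{J\in\cD_k}s_k^{1/2}Z_J\,\varphi_J .$$
A matrix $\Gamma$ also stands for the constant profile, so that $G^\Gamma$ is a
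Brownian bridge with covariance matrix $\Gamma$. For $J=[u,u+h]$ put
$$x^J(t)=h^{-1/2}\big(x(u+ht)-(1-t)x(u)-t\,x(u+h)\big),\qquad 0\le t\le1 .$$
The processes $(G^s)^J$, $J\in\cD_m$, are independent and have the profile
$(s_{m+k})_{k\ge0}$. For a constant profile the same is true of any family of
nonoverlapping intervals.

Let $\cP_R$ be the space of $\mathbb R^d$-valued polygons with mesh $2^{-R}$ which
vanish at $0$ and $1$, and let $\pi_R$ be the linear interpolation on this mesh.
Each $x\in\cP_R$ equals $\sum_{k<R}\sum_{J\in\cD_k}x_J\varphi_J$, where
\begin{equation}\label{coef}
x_J=h^{-1/2}\big(2x(u+h/2)-x(u)-x(u+h)\big),\qquad J=[u,u+h].
\end{equation}
On $\cP_R$ and on $C([0,1],\mathbb R^d)$, respectively, we use the (pseudo)metrics
$$
\tau(x,y)=\Leb\{t:x(t)\ne y(t)\},\qquad
\rho_R(x,y)=\inf_{\ell\ {\rm affine}}\int_0^1 1\wedge\big(2^{R/2}|x-y-\ell|\big)\,dt .
$$
For $\rho=\tau$ or $\rho_R$, let $\cW_\rho(U,V)$ be the infimum of $\ep\rho(U,V)$
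over all couplings of $U$ and $V$. By the Kantorovich duality (Villani 2009,
Theorem 5.10),
\begin{equation}\label{dual}
\cW_\rho(U,V)=\sup_F\big(\ep F(V)-\ep F(U)\big),
\end{equation}
where $F$ runs over the continuous functions with values in $[0,1]$ such that
$|F(x)-F(y)|\le\rho(x,y)$. We call these functions {\it $\rho$-admissible}. (For
$\tau$, note that it is the increasing limit of the continuous metrics
$\int1\wedge(m|x-y|)\,dt$ and that the set of couplings is compact.)

For a symmetric matrix $H$ with $|H|\le1/2$, define
$$b_R(H)=\cW_\tau\big(\pi_RG^I,\pi_RG^{I+H}\big).$$
For a sequence $A=(A_0,\dots,A_{R-1})$ of such matrices, extended by $A_k=0$ for
$k\ge R$, define
$$w(A)=\cW_{\rho_R}\big(G^I,G^{I+A}\big),$$
and let $|A|_1=\sum_k|A_k|$, $|A|_\infty=\max_k|A_k|$ and
$\var(A)=\sum_{k=1}^{R-1}|A_k-A_{k-1}|$. The quantity $b_R$ asks for exact
agreement and will be used to construct couplings. The quantity $w$ asks for much
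less and will be used to bound them. The two results of this section show that
they have the same cost per generation.

\begin{proposition}\label{prop2.1}
There is a norm $N$ on the symmetric matrices such that
$$b_R(H)=(1+o(1))\,R\,N(H)\quad\mbox{as }R\to\infty\mbox{ and }2^R|H|\to0 .$$
\end{proposition}

\begin{proposition}\label{prop2.2}
For every $\epsilon>0$ there are $R_0$, $K_0$ and $\theta_0>0$ such that, if $A$
has length $R\ge R_0$ and $|A|_\infty\le\theta_0$, then
\begin{equation}\label{P2.2}
w(A)\ge1-e^{-N(A)}-\epsilon|A|_1-K_0\var(A),
\qquad\mbox{where }N(A)=\sum_kN(A_k).
\end{equation}
\end{proposition}

The norm in Theorem \ref{th1} is
\begin{equation}\label{norm}
\|H\|=\frac2{\ln2}\,N(H).
\end{equation}
The proofs need five lemmas.

\begin{lemma}\label{lem2.1}
{\rm(i)} If $I/2\le s_k,s_k'\le2I$ for all $k$, then
$$\cW_{\rho_R}(G^s,G^{s'})\le C\sum_{k\ge0}\big(1\wedge2^{(R-k)/2}\big)|s_k-s_k'| .$$
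In particular, $w(A)\le C|A|_1$.

{\rm(ii)} For any profiles $s$, $s'$, $s''$ we have
$\cW_{\rho_R}(G^{s+s''},G^{s'+s''})\le\cW_{\rho_R}(G^s,G^{s'})$.

{\rm(iii)} If $m$ is a positive integer and $m|A|_\infty\le\theta\le1/2$, then
$w((1-\theta)mA)\le m\,w(A)$.
\end{lemma}

{\bf Proof.} (i) For $k<R$, couple each pair of coefficients maximally. They
differ with probability at most $C|s_k-s_k'|$. For $k\ge R$, use the same $Z_J$ in
both processes. The mean difference of generation $k$ at any point is then at most
$C2^{-k/2}|s_k-s_k'|$.

(ii) Add the same independent copy of $G^{s''}$ to both processes.

(iii) Put $A^*=(1-\theta)A$. For $0\le j<m$, the sequence $s''=\theta I+jA^*$ is a
profile, and
$$I+jA^*=(1-\theta)I+s'',\qquad I+(j+1)A^*=(1-\theta)(I+A)+s'' .$$
Multiplying two paths by $\sqrt{1-\theta}$ does not increase $\rho_R$. So, by (ii),
the processes with these two profiles are at distance at most $w(A)$. Now sum
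over $j$. \hfill$\Box$

\bigskip
We shall use (iii) as follows. Suppose that $A$ has length $R$, $\theta=4^{-R}$ and
$0<|A|_\infty<\theta/4$. With $m=\lfloor\theta/|A|_\infty\rfloor$ and
$\widetilde A=(1-\theta)mA$, we have
\begin{equation}\label{amp}
\theta/4\le|\widetilde A|_\infty\le\theta\quad\mbox{and}\quad
w(A)\ge w(\widetilde A)/m .
\end{equation}

\begin{lemma}\label{lem2.2}
We have $b_R(H)\le CR|H|$. There are seminorms $N_R$ such that
\begin{equation}\label{lin}
|b_R(H)-N_R(H)|\le C2^R|H|^2,\qquad |H|\le1/2,
\end{equation}
and $N_1$ is a norm. As $R\to\infty$, $N_R/R$ converges uniformly on
$\{|H|\le1\}$ to a seminorm $N$, and $RN(H)\le N_R(H)\le CR|H|$.
\end{lemma}

{\bf Proof.} The first bound follows by coupling the coefficients maximally. Let
$p_t$ be the joint density of the $2^R-1$ coefficients of $\pi_RG^{I+tH}$. Its
logarithmic derivative at $t=0$ is
$$\psi_H=\frac12\sum_{k<R}\sum_{J\in\cD_k}\big(Z_J^\top HZ_J-\tr H\big).$$
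Since $\partial_t^2p_t=p_t\big((\partial_t\ln p_t)^2+\partial_t^2\ln p_t\big)$, we
have $\int|\partial_t^2p_t|\le C2^R|H|^2$ for $0\le t\le1$. Hence (\ref{dual})
gives (\ref{lin}) with
$$N_R(H)=\sup\big\{\ep[F(\pi_RG^I)\psi_H]:F\mbox{ is $\tau$-admissible}\big\}.$$
This is a seminorm, because $\psi_H$ is centered and linear in $H$, and $1-F$ is
admissible whenever $F$ is. On $\cP_1$ the metric $\tau$ is discrete, so that
$N_1(H)=\frac12\ep|\psi_H|$, which is a norm. For $d=1$ it equals
$|H|/\sqrt{2\pi e}$.

The polygon $\pi_{R+R'}G^\Gamma$ is the sum of $\pi_RG^\Gamma$ and of independent
rescaled copies of $\pi_{R'}G^\Gamma$, one on each $J\in\cD_R$. Coupling these
pieces separately gives $b_{R+R'}\le b_R+b_{R'}$. Since
$N_R(H)=\lim_{t\searrow0}b_R(tH)/t$, we get $N_{R+R'}\le N_R+N_{R'}$ and
$N_R(H)\le CR|H|$. Thus $N_R/R$ converges to its infimum $N$. The convergence is
uniform on $\{|H|\le1\}$, as the functions $N_R/R$ are uniformly Lipschitz.
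\hfill$\Box$

\bigskip
The next three lemmas share the following setting. The integer $R$ is larger than
a constant depending on $d$, and
$$B=\lceil12\log_2R\rceil,\qquad\zeta=e^{-R^2}.$$
The pair $(U,V)$ is a coupling of $G^I$ and $G^s$, where all $s_k\le2I$, and $\ell$
is a random affine function. Put
$$D=V-U-\ell,\qquad\chi(t)=1\wedge\big(2^{R/2}|D(t)|\big),\qquad
\bar w=\ep\int_0^1\chi\,dt .$$
We choose $(U,V,\ell)$ so that $\bar w\le\cW_{\rho_R}(G^I,G^s)+\zeta$. A dyadic
interval $J$ of generation at most $R$ is called {\it far} if
$\Leb\{t\in J:\chi(t)<1\}\le|J|/R$, and {\it near} otherwise. If $p$ is the
expected total length of the far intervals of one generation, then
\begin{equation}\label{far}
\ep\int_{\rm far}\chi\,dt\ge(1-1/R)\,p,\qquad\mbox{so that }p\le2\bar w .
\end{equation}

\begin{lemma}\label{lem2.3}
Outside an event of probability at most $\zeta$, for every near $J$ and all
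$t,t'\in J$,
$$|D(t)|\le CR^3|J|^{1/2},\qquad
|D(t)-D(t')|\le CR^3\big(|t-t'|+2^{-R}\big)^{1/2}.$$
\end{lemma}

{\bf Proof.} By a union bound, outside such an event all Schauder coefficients of
generation $k$ of $U$ and $V$ are at most $R^2(1+(k-R)^+)$ in norm, for all $k$.
The increments of $U$ and $V$ between any $t$ and $t'$ are then at most
$$C\sum_kR^2\big(1+(k-R)^+\big)\min\big\{2^{k/2}|t-t'|,2^{-k/2}\big\}
\le CR^2\big(|t-t'|+2^{-R}\big)^{1/2}.$$
A near interval $J$ contains two points, at distance at least $|J|/R$, at which
$|D|\le2^{-R/2}\le|J|^{1/2}$. So the slope of $\ell$ is at most $CR^3|J|^{-1/2}$
in norm, and both bounds follow. \hfill$\Box$

\bigskip
Let $H^{(R)}$ denote the constant sequence $(H,\dots,H)$ of length $R$. The next
lemma compares the two costs. Its proof shows that a window of $r$ generations
has to be paid for by times at which $|D|$ is of the size that belongs to this
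window.

\begin{lemma}\label{lem2.4}
For $R$ large, $1\le r\le R/2$ and $|H|\le4^{-R}$,
\begin{equation}\label{window}
w(H^{(R)})\ge\frac{R-r-2B}{r+12B}\,N_r(H)-C|H| .
\end{equation}
\end{lemma}

{\bf Proof.} The first term on the right is at most $CR|H|$. So, by (\ref{amp}), we
may assume that $|H|\ge4^{-R-1}$, and then $\zeta\le|H|/R^2$. Take the constant
profile $s=I+H$ in the setting above. By Lemma \ref{lem2.1}(i),
\begin{equation}\label{wbar}
\bar w\le w(H^{(R)})+C|H| .
\end{equation}

{\it A smooth test function.} For a $\tau$-admissible $F$ on $\cP_r$, put
$$\bar F(x)=\ep F\big(\sqrt{1-R^{-2}}\,x+R^{-1}\pi_rG^I\big),\qquad
\beta=\ep\bar F(\pi_rG^{I+H})-\ep\bar F(\pi_rG^I).$$
By (\ref{dual}), the supremum of $\beta$ over $F$ is $b_r((1-R^{-2})H)$. So, by
Lemma \ref{lem2.2}, we can fix $F$ with
\begin{equation}\label{beta}
0\le\beta\le R^{-3},\qquad\beta\ge N_r(H)-C|H|/R .
\end{equation}
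The function $\bar F$ is $\tau$-admissible. If one coefficient $x_K$ is changed
by $z$, a maximal coupling of the corresponding coefficient of the noise absorbs
the change, except with probability at most $R|z|$. On the exceptional event the
path changes on $K$ only. Hence, for $x,f,g\in\cP_r$,
\begin{equation}\label{lip}
|\bar F(x+f+g)-\bar F(x)|\le\Leb\{g\ne0\}+R\sum_{k<r}\sum_{K\in\cD_k}|K|\,|f_K| .
\end{equation}

Fix an integer $j$ with $B\le j\le R-r-B$, and let $h=2^{-j}$. Let $u$ be
independent of $(U,V,\ell)$, and uniform on the set of points for which $[u,u+h]$
is contained in some $J\in\cD_{j-B}$. This set has measure $1-2^{-B}$. Put
$$\xi(u)=\bar F\big(\pi_rV^{[u,u+h]}\big)-\bar F\big(\pi_rU^{[u,u+h]}\big).$$
Then $\ep\xi(u)=\beta$. We split this expectation according as the interval $J$
which contains $[u,u+h]$ is far or near.

{\it Far intervals.} For a fixed $J$, the average of each of the two terms of
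$\xi(u)$ over the allowed $u\in J$ is an average of means of $2^B-1$ i.i.d.\
variables with values in $[0,1]$. By Jensen's inequality it satisfies the same
exponential moment bound as a single such mean. By Hoeffding's inequality and
$2^B\ge R^{12}$, outside an event of probability $\zeta$ the average of $\xi$ over
every $J\in\cD_{j-B}$ is at most $\beta+R^{-3}$. By (\ref{far}) and (\ref{beta}),
the far intervals contribute at most $4R^{-3}\bar w+\zeta$.

{\it Near intervals.} Define the level $\lambda(t)\in(-\infty,\infty]$ by
$|D(t)|=2^{-\lambda(t)/2}$. Let $t_i=u+i2^{-j-r}$, $0\le i\le2^r$, and call $t_i$
{\it large} if $\lambda(t_i)<j+r+B$. Suppose that $J$ is near and that the bounds
of Lemma \ref{lem2.3} hold. Since $2^{B/2}\ge R^6$, they give
\begin{equation}\label{levels}
\lambda(t_i)\ge j-2B\ \mbox{ for all }i,\qquad
\lambda(t_i)\ge j+r-B\ \mbox{ if }t_{i-1}\mbox{ is not large}.
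\end{equation}
If $\lambda(u)<j+B$ or $\lambda(u+h)<j+B$, we use the bound $\xi(u)\le1$.

Otherwise, write the polygon with vertex values $h^{-1/2}D(t_i)$ as $g+y$, where
$g$ carries the values at the large interior points and $y$ carries all the other
values. The two arguments of $\bar F$ in $\xi(u)$ differ by $g+f$, where
$f\in\cP_r$ and $f-y$ is affine. So the coefficients $f_K$ are given by
(\ref{coef}) applied to $y$. Observe that $|D(t)|\le\alpha\chi(t)$ whenever
$|D(t)|\le\alpha$ and $\alpha\ge2^{-R/2}$. Therefore
$$|y(i2^{-r})|\le
\begin{cases}2^{-B/2}\chi(t_i),&i=0\mbox{ or }i=2^r,\\
2^{-(r+B)/2}\chi(t_i),&0<i<2^r.\end{cases}$$
It follows that the last term in (\ref{lip}) is at most
$\sum_i\gamma_i\chi(t_i)$, with nonrandom $\gamma_i\ge0$ such that
$$\sum_i\gamma_i\le CR\sum_{k<r}2^{-k/2}\big(2^{-B/2}+2^k2^{-(r+B)/2}\big)
\le CR^{-5}.$$
Moreover,
$$\Leb\{g\ne0\}\le2^{-r}\sum_{i=1}^{2^r}\big(\ind\{t_{i-1}\mbox{ large}\}
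+\ind\{t_i\mbox{ large},\ t_{i-1}\mbox{ not large}\}\big).$$

{\it Summation.} Let $\mathfrak m(E)=\ep\Leb\{t:\lambda(t)\in E\}$. Each $t_i$ is
independent of $D$ and has a density bounded by $(1-2^{-B})^{-1}$. Collecting the
bounds above and using (\ref{levels}), we obtain
\begin{align*}
(1-2^{-B})\beta\le{}&\mathfrak m[j-2B,\,j+r+B)+\mathfrak m[j+r-B,\,j+r+B)\\
&+2\,\mathfrak m[j-2B,\,j+B)+CR^{-3}\bar w+C\zeta .
\end{align*}
Sum over $j$. All these intervals lie in $(-\infty,R]$, and each level is counted
at most $r+11B$ times. Also $\mathfrak m(-\infty,R]\le\bar w$, since $\chi=1$ where
$\lambda\le R$. Thus
$$(R-r-2B)\beta\le(r+12B)\bar w+CR\zeta .$$
Together with (\ref{wbar}) and (\ref{beta}), this proves (\ref{window}).
\hfill$\Box$

\begin{lemma}\label{lem2.5}
Let $R$ be large, and let $A=(A',A^\circ,A'')$ be a concatenation of sequences of
lengths $R'\ge1$, $2B$ and $R''\ge1$, where $R'+2B+R''=R$. Then
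$$1-w(A)\le\big(1-w(A')\big)\big(1-w(A'')\big)
+C\big(|A^\circ|_1+|A|_1/R+\zeta\big).$$
\end{lemma}

{\bf Proof.} Take $s=I+A$, so that $\bar w\le w(A)+\zeta\le C|A|_1+\zeta$. We use
the far and near intervals of generation $R'+B$, with $p$ as in (\ref{far}).

On a near interval, the first bound of Lemma \ref{lem2.3} gives
$2^{R'/2}|D|\le CR^32^{-B/2}\le1/R$. Also $2^{R'/2}|D|\le2^{-B}2^{R/2}|D|$. So
$2^{R'/2}|D|\le\chi/R$ there, and $\ep\rho_{R'}(U,V)\le p+\bar w/R+\zeta$. By Lemma
\ref{lem2.1}(i), the $\cW_{\rho_{R'}}$-distance between $G^{I+A}$ and $G^{I+A'}$ is
at most $C|A^\circ|_1+C2^{-B}|A|_1$. Hence
\begin{equation}\label{top}
w(A')\le p+C\big(|A^\circ|_1+|A|_1/R+\zeta\big).
\end{equation}

Next, choose a $\rho_{R''}$-admissible $F$ such that
$\beta=\ep F(G^{I+A''})-\ep F(G^I)$ is nonnegative and at least $w(A'')-\zeta$. For
$K\in\cD_{R'+2B}$ put $\xi_K=F(V^K)-F(U^K)$. Then
$$\ep\xi_K=\beta,\qquad\xi_K\le\rho_{R''}(U^K,V^K)\le\frac1{|K|}\int_K\chi\,dt .$$
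Apply Hoeffding's inequality to $U$ and to $V$ separately. Outside an event of
probability $\zeta$, for every $J\in\cD_{R'+B}$ the mean of $\xi_K$ over the $2^B$
intervals $K\subset J$ is at most $\beta+1/R$. We use this bound on the far
intervals only, and get
$$\beta=\ep\sum_K|K|\xi_K\le\ep\int_{\rm near}\chi\,dt+p(\beta+1/R)+\zeta .$$
Adding (\ref{far}) gives $\bar w\ge p+(1-p)\beta-2p/R-\zeta$. Since $p\le2\bar w$,
$$1-w(A)\le(1-p)\big(1-w(A'')\big)+C\big(|A|_1/R+\zeta\big).$$
The lemma now follows from (\ref{top}). \hfill$\Box$

\bigskip
We can now prove the two propositions.

\bigskip
{\noindent\bf Proof of Proposition \ref{prop2.1}:} In view of Lemma \ref{lem2.2},
it remains to show that the seminorm $N$ is a norm. Using the same coefficients in
the generations $k\ge R$ shows that $w(H^{(R)})\le b_R(H)$. Apply (\ref{window}) to
$tH$, divide by $t$ and let $t\searrow0$. This gives
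$$N_R(H)\ge\frac{R-r-2B}{r+12B}\,N_r(H)-C|H| .$$
Let $n_R=\min_{|H|=1}N_R(H)/R$, so that $n_R\le C$. The choice $r=1$ gives
$n_R\ge c/\log R$ for large $R$. The choice $R=r^2$ gives
$n_{r^2}\ge n_r-C(\log r)/r$ for large $r$. Iterating the second inequality along
$r,r^2,r^4,\dots$, we obtain
$$\min_{|H|=1}N(H)\ge\frac c{\log r}-C\,\frac{\log r}r ,$$
which is positive if $r$ is large. \hfill$\Box$

\bigskip
{\noindent\bf Proof of Proposition \ref{prop2.2}:} Let $R_0$ be large and
$\theta_0=4^{-4R_0}$. First suppose that $R_0\le R\le4R_0$. Let $H=A_0$, so that
$|A-H^{(R)}|_1\le R\var(A)$. By (\ref{window}) with $r=\lfloor\sqrt R\rfloor$, and
since $N_r\ge rN$,
$$w(H^{(R)})\ge RN(H)-C\sqrt R\,(\log R)|H| .$$
Lemma \ref{lem2.1}(i) and the triangle inequality now give
$$w(A)\ge N(A)-CR^{-1/2}(\log R)|A|_1-CR\var(A).$$
So, for these lengths, (\ref{P2.2}) holds with $\epsilon/2$ in place of $\epsilon$
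and with $K_0=CR_0$.

Keep this $K_0$. For $R\ge R_0$, let $\epsilon_R$ be the least nonnegative number
which can replace $\epsilon$ in (\ref{P2.2}) for all $A$ of length $R$ with
$|A|_\infty\le\theta_0$. It is finite, because $1-e^{-N(A)}\le C|A|_1$. We claim
that, for $R>4R_0$,
\begin{equation}\label{rec}
\epsilon_R\le\epsilon^*+C\,\frac{\log R}R,\qquad\mbox{where }
\epsilon^*=\max_{R/4\le R'\le3R/4}\epsilon_{R'} .
\end{equation}

Let $\theta=4^{-R}$, and suppose first that $|A|_\infty\ge\theta/4$. Then
$\zeta\le|A|_1/R$. The middle half of $A$ contains at least $cR/B$ disjoint pieces
of length $2B$. So we can write $A=(A',A^\circ,A'')$ with $R',R''\in[R/4,3R/4]$ and
$|A^\circ|_1\le C(B/R)|A|_1$. For numbers in $[0,1]$ we have
$xy\le x_0y_0+(x-x_0)^++(y-y_0)^+$. Hence Lemma \ref{lem2.5} gives
$$1-w(A)\le e^{-N(A')-N(A'')}+\epsilon^*|A|_1+K_0\var(A)+C(B/R)|A|_1 .$$
The exponential is at most $e^{-N(A)}+C|A^\circ|_1$. Thus (\ref{P2.2}) holds for
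$A$ with $\epsilon'=\epsilon^*+C(\log R)/R$ in place of $\epsilon$.

If $0<|A|_\infty<\theta/4$, apply what we have just proved to the sequence
$\widetilde A$ of (\ref{amp}). This is allowed, since $\theta\le\theta_0$. As
$N(\widetilde A)\le CR\theta$, we have
$1-e^{-N(\widetilde A)}\ge N(\widetilde A)-CR\theta|\widetilde A|_1$. Dividing
by $m$, we get
$$w(A)\ge N(A)-(\epsilon'+CR\theta)|A|_1-K_0\var(A).$$
This proves (\ref{rec}).

Each application of (\ref{rec}) multiplies the length by at most $3/4$, and we
stop when the length is in $[R_0,4R_0]$. Therefore
$\epsilon_R\le\epsilon/2+C(\log R_0)/R_0\le\epsilon$ for all $R\ge R_0$, provided
that $R_0$ is large. \hfill$\Box$

\section{Truncation and approximation.}

In this section we pass from a random walk to the processes $G^s$. Assume that
$\ep X=0$ and $\ep XX^\top=I$, and put
$$\Sigma_j=\Sigma_j^X=\ep\big[XX^\top\ind\{|X|\le2^{j/2}\}\big].$$
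Then $\Sigma_j\le I$, $\Sigma_j\to I$ and $\sum_j|\Sigma_{j+1}-\Sigma_j|\le d$. A
law is called {\it smooth} if it dominates a positive multiple of a nondegenerate
normal law. A sequence $\sigma=(\sigma_j)_{j\ge1}$ of symmetric matrices is said to
{\it fit} $X$ if
$$I/2\le\sigma_j\le I\ \mbox{ for all }j,\qquad\sum_j|\sigma_j-\Sigma_j|<\infty .$$
For such a sequence, $\sigma[M]$ denotes the profile
$(\sigma_M,\sigma_{M-1},\dots,\sigma_1,I,I,\dots)$. We shall prove two
propositions.

\begin{proposition}\label{prop3.1}
There is a vector $X'$ with a smooth law, mean zero and covariance $I$, such that
$$\ep\big[XX^\top\ind\{|X|>t\}\big]-\ep\big[X'X'^\top\ind\{|X'|>t\}\big]=O(e^{-t}),$$
and whose random walk $S_n'$ can be coupled with $S_n$ so that
$\{S_n-S_n';n\ge1\}$ is tight.
\end{proposition}

\begin{proposition}\label{prop3.2}
Suppose that $X$ has a smooth law and that $\sigma$ fits $X$. For every $M\ge0$,
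one can couple $(S_k)_{k\le2^M}$ with a copy $G_M$ of $G^{\sigma[M]}$ which is
independent of $S_{2^M}$, in such a way that the family
$$S_k-k2^{-M}S_{2^M}-2^{M/2}G_M(k2^{-M}),\qquad M\ge0,\quad0\le k\le2^M,$$
is tight.
\end{proposition}

We begin with three lemmas. The third will be used in Section 4.

\begin{lemma}\label{lemsm}
Let $\nu$ be smooth, $j\ge1$, and let $f$ be measurable with $|f|\le1$. Then
$x\mapsto\int f(x+y)\,\nu^{*j}(dy)$ is uniformly within $Ce^{-cj}$ of a function
$g$ with $|\nabla^qg|\le Cj^{-q/2}$ for $q=1,2,3$.
\end{lemma}

{\bf Proof.} Each step can be drawn from a fixed nondegenerate normal law with
some probability $p>0$. Except with probability $Ce^{-cj}$, at least $pj/2$ steps
are drawn in this way. Given which steps these are, the sum then contains an
independent $\cN(0,cjI)$ summand. Let $g$ be the contribution of this event, and
differentiate the normal density. \hfill$\Box$

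\begin{lemma}\label{lemTV}
If $X$ has a smooth law $\nu$, then
$\sum_j\dtv\big(\nu^{*2^j},\cN(0,2^j\Sigma_j)\big)<\infty$.
\end{lemma}

{\bf Proof.} Let $n=2^j$ be so large that $\Sigma_j\ge I/2$, and let
$\gamma=\cN(0,\Sigma_j)$. Following Lindeberg, write
$$\nu^{*n}-\gamma^{*n}=\sum_{i=0}^{n-1}(\nu-\gamma)*\nu^{*i}*\gamma^{*(n-1-i)} .$$
One of $i$ and $n-1-i$ is at least $(n-1)/2$. So, by Lemma \ref{lemsm} or by direct
differentiation, the integral of a function $|f|\le1$ against the $i$th term is
$\int g\,d(\nu-\gamma)+O(e^{-cn})$, where $|\nabla^qg|\le Cn^{-q/2}$. Expand $g(X)$
to the second order on $\{|X|\le\sqrt n\}$, and use
$|g(X)-g(0)-\nabla g(0)X|\le Cn^{-1/2}|X|$ on the complement. The terms of order
at most two cancel against those for $\gamma$. Hence
$$\dtv(\nu^{*n},\gamma^{*n})\le C\Big(n^{-1/2}\ep|X|^3\ind\{|X|\le\sqrt n\}
+n^{1/2}\ep|X|\ind\{|X|>\sqrt n\}+n^{-1/2}\Big).$$
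The sum of the right side over $n=2^j$ is at most $C(1+\ep|X|^2)$. \hfill$\Box$

\begin{lemma}\label{lemsk}
If $X$ and $Y$ have smooth laws and satisfy (\ref{mom}), then $(S_{2^M})_{M\ge0}$
and $(T_{2^M})_{M\ge0}$ can be coupled so that
$p_M=\pr\{S_{2^M}\ne T_{2^M}\}\to0$.
\end{lemma}

{\bf Proof.} Given the terms up to index $M$, couple the next two terms maximally.
By Lemma \ref{lemTV}, the laws of both increments are within $o(1)$ of
$\cN(0,2^MI)$ in total variation. So the coupling succeeds with probability
$1-o(1)$ if $S_{2^M}=T_{2^M}$. It succeeds with probability at least $c_x-o(1)$,
where $0<c_x<1$, if $|S_{2^M}-T_{2^M}|\le x2^{M/2}$. This inequality fails with
probability at most $4d/x^2$. Thus
$$p_{M+1}\le p_M-c_x(p_M-4d/x^2)+o(1),$$
and $\limsup p_M\le4d/x^2$ for every $x>0$. \hfill$\Box$

\bigskip
{\noindent\bf Proof of Proposition \ref{prop3.1}:} Let $\mu$ be the law of $X$.
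Choose a ball, of probability $p$, so large that the conditional law $\mu_0$ of $X$
on it has a nonsingular covariance. Let $\gamma_0$ be the normal law with the same
mean and covariance as $\mu_0$, and let $X'$ have the law
$\nu=\mu+p(\gamma_0-\mu_0)$. Only the coupling needs a proof. The signed measure
$\gamma_0-\mu_0$ annihilates polynomials of degree at most two and has finite third
moments. So Lemma \ref{lemsm} and Taylor's formula give
$$\alpha_j:=\dtv\big(\mu*\nu^{*j},\nu^{*(j+1)}\big)\le C(1+j)^{-3/2}.$$

Let $S^{(i)}$ be the walk whose first $i$ steps have the law $\mu$ and whose other
steps have the law $\nu$. Take $S^{(i-1)}$ and $S^{(i)}$ equal up to time $i-1$.
From time $i$ on, their displacements from the common position are two Markov
chains with the same kernel and with initial laws $\nu$ and $\mu$. By the maximal
coupling theorem (Goldstein 1979), two such chains have a coupling in which, for
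all $j$ at once, the probability that they differ after $j$ steps is the total
variation distance of their laws after $j$ steps. Here that distance is
$\alpha_j$. Also, $\ep|S^{(i)}_{i+j}-S^{(i-1)}_{i+j}|\le C\sqrt{j+1}$.

Glue these couplings for $i=1,2,\dots$. Since $S_n^{(i)}$ does not depend on
$i\ge n$, the sequence $S_n=S_n^{(n)}$ is a walk with step law $\mu$. With
$S'=S^{(0)}$ we have
$$\sup_n\ep\Big[1\wedge\frac{|S_n-S_n'|}a\Big]
\le\sum_{j\ge0}\min\Big\{\alpha_j,\frac{C\sqrt{j+1}}a\Big\},$$
which tends to $0$ as $a\to\infty$. \hfill$\Box$

\bigskip
{\noindent\bf Proof of Proposition \ref{prop3.2}:} By Lemma \ref{lemTV}, and since
$\sigma$ fits $X$, the numbers
$$\eta_j=\dtv\big(\nu^{*2^{j-1}},\cN(0,2^{j-1}\sigma_j)\big),\qquad j\ge1,$$
are summable, where $\nu$ is the law of $X$. For $0\le j\le M$, let
$(Q^j_k)_{k\le2^M}$ be the sum of two independent processes. The first is the
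linear interpolation of the walk between the multiples of $2^j$. The second is the
part of $2^{M/2}G^{\sigma[M]}(k2^{-M})$ which comes from the generations
$\ge M-j$. Then $Q^0$ is the walk, and $Q^M$ has the form
$k2^{-M}S_{2^M}+2^{M/2}G_M(k2^{-M})$ with $G_M$ independent of $S_{2^M}$.

The laws of $Q^{j-1}$ and $Q^j$ differ only in the midpoint displacements of the
dyadic intervals of length $2^j$. Let $\xi$ and $\xi'$ be the increments of the
walk over the two halves of such an interval. The displacement is $(\xi-\xi')/2$ in
$Q^{j-1}$. In $Q^j$ it is $Z/2$, where $Z$ has the law $\cN(0,2^j\sigma_j)$ and is
independent of $\xi+\xi'$. The sum and the difference of two i.i.d.\ normal
vectors are independent. So the laws of $(\xi+\xi',\xi-\xi')$ and $(\xi+\xi',Z)$
are within $4\eta_j$ in total variation. Couple these pairs so that the first
coordinates always agree and the second ones differ with probability at most
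$4\eta_j$. Do this independently on all intervals of length $2^j$, and use the
same finer Gaussian terms in both processes. Then $Q^j_{2^M}=Q^{j-1}_{2^M}$, and
for each $k$,
$$\pr\{Q^j_k\ne Q^{j-1}_k\}\le4\eta_j,\qquad\ep|Q^j_k-Q^{j-1}_k|\le C2^{j/2}.$$
After gluing,
$$\ep\Big[1\wedge\frac{|Q^0_k-Q^M_k|}a\Big]
\le\sum_{j\ge1}\min\Big\{4\eta_j,\frac{C2^{j/2}}a\Big\}.$$
The right side does not depend on $k$ or $M$, and tends to $0$ as $a\to\infty$.
\hfill$\Box$

\section{Proofs of the theorems.}

Let $\Delta_j=\Delta(2^{j/2})=\Sigma_j^Y-\Sigma_j^X$ and
$$v_j=\ep|X|^2\ind\{|X|>2^{j/2}\}+\ep|Y|^2\ind\{|Y|>2^{j/2}\}.$$
On $[2^{j/2},\infty)$, both $|\Delta|$ and the total variation of $\Delta$ are at
most $v_j$, and $v_j\searrow0$. So, by (\ref{norm}), for each fixed $x>0$,
\begin{equation}\label{riem}
\Lambda(a,n)=\sum_{a^2<2^j\le n}N(\Delta_j)+o(1),\qquad
\Lambda(xa,n)=\Lambda(a,n)+o(1).
\end{equation}
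Here and below, unless another limit is indicated, $o(1)$ refers to $a\to\infty$
and is uniform in $n$.

Apply Proposition \ref{prop3.1} to $X$ and to $Y$. By gluing, each coupling of
$(S,T)$ gives a coupling of $(S',T')$, and conversely. The differences
$(S_k-T_k)-(S_k'-T_k')$ are tight, uniformly in $k$ and in the coupling. The
passage to $X'$ and $Y'$ changes $\Lambda(a,n)$ by $o(1)$. In view of
(\ref{riem}), we may therefore assume, in proving Theorems \ref{th1} and
\ref{th2}, that $X$ and $Y$ have smooth laws. In particular, $v_j>0$ for all $j$.

\subsection{Proofs of the direct parts.}

Both proofs use the following construction. Let $\sigma^X$ and $\sigma^Y$ fit $X$
and $Y$. Couple $(S_{2^M})$ and $(T_{2^M})$ by Lemma \ref{lemsk}. Independently of
them, take independent pairs $(G_M^X,G_M^Y)$, $M\ge0$, with the profiles
$\sigma^X[M]$ and $\sigma^Y[M]$. The joint law of each pair will be specified
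below. Fill in the walk $S$ on $[2^M,2^{M+1}]$ from its conditional law given
$S_{2^{M+1}}-S_{2^M}$ and $G_M^X$ in Proposition \ref{prop3.2}, and do the same
for $T$. This is a coupling of the two walks. For $2^M<k\le2^{M+1}$, outside an
event of probability $p_M+p_{M+1}$,
\begin{equation}\label{rep}
S_k-T_k=2^{M/2}\big(G_M^X-G_M^Y\big)(k2^{-M}-1)+E_k ,
\end{equation}
where $\{E_k\}$ is tight. Generation $M-j$ of these processes lives on dyadic time
intervals of length $2^j$ and has the covariances $\sigma_j^X$ and $\sigma_j^Y$. We
call it {\it scale} $j$. For $0<\epsilon<1/2$, Chebyshev's inequality gives two
facts.

\medskip
(a) Any set of scales $j$ with $2^j\le\epsilon a^2$ contributes more than $a/2$ in
norm to (\ref{rep}) with probability at most $C\epsilon$.

(b) If $k\le\epsilon a^2$, then $\pr\{|S_k-T_k|>a\}\le C\epsilon$.

\bigskip
{\noindent\bf Proof of the direct part of Theorem \ref{th1}:} We construct a
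coupling with
\begin{equation}\label{lower}
\frac1n\sum_{k=1}^n\pr\{|S_k-T_k|\le a\}\ge e^{-\Lambda(a,n)}-o(1).
\end{equation}
Together with (\ref{T1.2}), which is proved in Section 4.2, this gives
(\ref{T1.1}).

Divide the scales into consecutive groups $\cL_i=\{j_i,\dots,j_i+R_i-1\}$, where
$$j_1=1,\qquad R_i=1\vee\lfloor\log_{16}(1/v_{j_i})\rfloor,\qquad j_{i+1}=j_i+R_i .$$
Then $R_i\to\infty$ and $4^{R_i}\le Cv_{j_i}^{-1/2}$. For $j\in\cL_i$ let
$\sigma_j^X=\Sigma^X_{j_i}$ and $\sigma_j^Y=\Sigma^Y_{j_i}$, except that both are
$I$ in the finitely many groups with $v_{j_i}>1/4$. These sequences fit $X$ and
$Y$, because
$$\sum_iR_i(v_{j_i}-v_{j_{i+1}})
\le C\sum_iv_{j_i}^{-1/2}(v_{j_i}-v_{j_{i+1}})<\infty .$$

Suppose that $\cL_i\subset[1,M]$. The part of $G_M^X$ which belongs to this group
consists of independent rescaled copies of $\pi_{R_i}G^\Gamma$ with
$\Gamma=\sigma^X_{j_i}$, one on each dyadic time interval of length
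$2^{\max\cL_i}$. The same holds for $G_M^Y$. Couple each pair of copies by one
fixed $\tau$-optimal coupling, independently for different intervals and groups.
Since $\tau$ is invariant under invertible linear maps, the cost of this coupling
is, for large $i$,
$$\beta_i=b_{R_i}(H_i),\qquad
H_i=(\Sigma^X_{j_i})^{-1/2}\Delta_{j_i}(\Sigma^X_{j_i})^{-1/2}.$$
We have $4^{R_i}|H_i|\le Cv_{j_i}^{1/2}\to0$. So, by Proposition \ref{prop2.1},
\begin{equation}\label{cost}
\beta_i=(1+o(1))R_iN(\Delta_{j_i})\quad\mbox{and}\quad2^{R_i}\beta_i\to0
\quad\mbox{as }i\to\infty .
\end{equation}
If a group is only partly contained in $[1,M]$, couple its coefficients maximally.
In either case, the probability that group $i$ makes a nonzero contribution to
(\ref{rep}) at a given time tends to $0$ as $i\to\infty$, uniformly in the time.
Indeed, it is at most $2^{R_i}\beta_i$ in the first case and $CR_iv_{j_i}$ in the
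second.

In the first case, let $q_i(k)$ be the probability that the two polygons of group
$i$ coincide on the mesh interval which contains $[k-1,k]$. This depends only on
the binary digits of $k-1$ with weights $2^{j-1}$, $j\in\cL_i$. We may thus regard
$q_i$ as a periodic function of all $k\ge1$, and its mean is $1-\beta_i$.
Different groups use different digits. So the mean of a product of the $q_i$ is the
product of their means.

Fix $0<\epsilon<1/2$. It is enough to prove (\ref{lower}) with an additional error
$C\epsilon$. By (b) we may assume that $n>\epsilon a^2$, and we may clearly assume
that $\Lambda(a,n)\le\ln(1/\epsilon)$. Let $\mathcal I$ be the set of $i$ such that
$a^2<2^j\le\epsilon n/2$ for all $j\in\cL_i$. Consider a time $k$ with
$\epsilon n<k\le n$, and the corresponding $M$. The groups in $\mathcal I$ are
contained in $[1,M]$. The groups with $2^{\max\cL_i}\le\epsilon a^2$ are covered by
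(a). Any other group which meets $[1,M]$ contains a scale $j$ with
$\epsilon a^2<2^j\le a^2$ or $\epsilon n/2<2^j\le n$. There are at most
$C\ln(1/\epsilon)$ such groups, and each contributes with probability $o(1)$. So
(\ref{rep}) gives
$$\pr\{|S_k-T_k|\le a\}\ge\prod_{i\in\mathcal I}q_i(k)-C\epsilon-o(1).$$
The product is constant if $\mathcal I$ is empty, and otherwise has period at most
$\epsilon n$. Hence
$$\frac1n\sum_{k=1}^n\pr\{|S_k-T_k|\le a\}
\ge\prod_{i\in\mathcal I}(1-\beta_i)-C\epsilon-o(1).$$
By (\ref{riem}), (\ref{cost}) and
$\sum_i\sum_{j\in\cL_i}|\Delta_j-\Delta_{j_i}|<\infty$, we have
$\sum_{i\in\mathcal I}\beta_i\le\Lambda(a,n)+o(1)$, and $\beta_i=o(1)$ uniformly in
$i\in\mathcal I$. This proves (\ref{lower}). \hfill$\Box$

\bigskip
{\noindent\bf Proof of the direct part of Theorem \ref{th2}:} Take
\begin{equation}\label{sigma}
(\sigma_j^X,\sigma_j^Y)=(\Sigma_j^X,\Sigma_j^Y)\ \mbox{ if }v_j\le1/4,\qquad
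(\sigma_j^X,\sigma_j^Y)=(I,I)\ \mbox{ otherwise},
\end{equation}
and couple all pairs of coefficients maximally. Then scale $j$ contributes to
(\ref{rep}) at a given time with probability at most $C|\Delta_j|$. We use this
bound for $2^j>\epsilon a^2$, together with (a), (b) and (\ref{riem}). Since $N$ is
a norm and $\epsilon$ is arbitrary, we obtain
$$\pr\{|S_n-T_n|>a\}\le C\Lambda(a,n)+o(1).$$
Under (\ref{T2.2}), the right side tends to $0$ as $a\to\infty$, uniformly in $n$.
Under (\ref{T2.1}), it tends to $0$ as $n\to\infty$ when $a=xa_n$, for each $x>0$.
\hfill$\Box$

\subsection{Proofs of the converse parts.}

{\noindent\bf Proof of the converse part of Theorem \ref{th1}:} Consider any
sequence of triples consisting of $a$, $n$ and a coupling, with $a\to\infty$. It is
enough to prove that
\begin{equation}\label{upper}
\frac1n\sum_{k=1}^n\pr\{|S_k-T_k|>a\}\ge1-e^{-\Lambda(a,n)}-o(1)
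\end{equation}
when $\Lambda(a,n)\le L$ for a fixed $L$. Indeed, if $\Lambda(a,n)>L$, we can
increase $a$ until $\Lambda(a,n)=L$. This does not increase the left side, and it
changes the right side by at most $e^{-L}$. Along a subsequence on which $n/a^2$
is bounded we have $\Lambda(a,n)\to0$, and (\ref{upper}) is trivial. So we also
assume that $n/a^2\to\infty$.

Fix $0<\epsilon<1/2$. Define $M$ by $2^M\le\epsilon n<2^{M+1}$, let $j_0$ be the
least integer with $2^{j_0/2}\ge a/\epsilon$, and put $R=M-j_0$. Then
$R\to\infty$. Take $\sigma^X$ and $\sigma^Y$ as in (\ref{sigma}), and let
$s=\sigma^X[M]$ and $s'=\sigma^Y[M]$.

Consider a block $(m,m+2^M]\subset(0,n]$. Apply Proposition \ref{prop3.2} to the
increments of each walk on this block, and glue these two couplings to the given
one. We get a coupling $(U,V)$ of $G^s$ and $G^{s'}$, and a random affine function
$\ell$, such that the variables
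$$T_{m+k}-S_{m+k}-2^{M/2}(V-U-\ell)(k2^{-M}),\qquad1\le k\le2^M,$$
are tight, uniformly in all parameters. Here $-2^{M/2}\ell$ interpolates the values
of $T-S$ at the two ends of the block. Replacing $k2^{-M}$ by any
$t\in[(k-1)2^{-M},k2^{-M}]$ changes these variables by terms which are bounded in
$L^1$. Since $2^{R/2}\le2^{M/2}\epsilon/a$, it follows that
\begin{equation}\label{block}
\cW_{\rho_R}(G^s,G^{s'})\le2^{-M}\sum_{k=1}^{2^M}\pr\{|S_{m+k}-T_{m+k}|>a\}
+\epsilon+o(1).
\end{equation}

Let $A=(\Delta_M,\Delta_{M-1},\dots,\Delta_{j_0+1})$. As $I-s$ is a profile, parts
(ii) and (i) of Lemma \ref{lem2.1} give
\begin{align*}
\cW_{\rho_R}(G^s,G^{s'})&\ge\cW_{\rho_R}(G^I,G^{I+s'-s})\\
&\ge w(A)-C\sum_{j=1}^{j_0}2^{(j-j_0)/2}|\Delta_j|=w(A)-o(1).
\end{align*}
Both $|A|_\infty$ and $\var(A)$ are at most $v_{j_0}$, which tends to $0$. By
(\ref{riem}), $N(A)=\Lambda(a,n)+o(1)$, since only a bounded number of scales has
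been omitted. As $N$ is a norm, we eventually have $|A|_1\le C(L+1)$. So
Proposition \ref{prop2.2} yields
$$w(A)\ge1-e^{-\Lambda(a,n)}-C(L+1)\epsilon-o(1).$$
Insert this in (\ref{block}), and average over disjoint blocks which cover at least
$(1-\epsilon)n$ of the times. Letting $\epsilon\to0$ proves (\ref{upper}).
\hfill$\Box$

\bigskip
{\noindent\bf Proof of the converse part of Theorem \ref{th2}:} Suppose that
$S_n-T_n=O_P(a_n)$, and let $\epsilon>0$. There is an $x$ such that, for all large
$n$ and all $k\le n$, $\pr\{|S_k-T_k|\le xa_n\}\ge1-\epsilon$. By (\ref{T1.2}) and
(\ref{riem}), $\liminf_ne^{-\Lambda(a_n,n)}\ge1-\epsilon$. Hence
$\Lambda(a_n,n)\to0$, which is (\ref{T2.1}).

If $S_n-T_n=O_P(1)$, then (\ref{T1.2}) shows that, for one sufficiently large $a$,
we have $e^{-\Lambda(a,n)}\ge1/2$ for all $n$. This gives (\ref{T2.2}).
\hfill$\Box$

\bigskip
{\noindent\bf Proof of Theorem \ref{th3}:} Each of the three approximations implies
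that $S_n/\sqrt n$ converges in law to $\cN(0,I)$. By the classical converse to the
central limit theorem, $\ep X=0$ and $\ep XX^\top=I$. So we may assume these, and
apply Theorem \ref{th2} with $T_n=W(n)$. The matrix $\ep[XX^\top\ind\{|X|>t\}]$ is
nonnegative definite and has trace $\delta(t)$. Thus
$$\delta(t)/d-O(e^{-t})\le|\Delta(t)|\le\delta(t)+O(e^{-t}),$$
and $|\Delta|$ can be replaced by $\delta$ in (\ref{T2.1}) and (\ref{T2.2}). Since
$\delta$ is nonincreasing,
$$\delta(\sqrt n)\ln\frac{\sqrt n}{a_n}\le\int_{a_n}^{\sqrt n}\delta(t)\frac{dt}t
\le\delta(a_n)\ln\frac{\sqrt n}{a_n}.$$
This gives (i) and (ii). Finally,
$\int_1^\infty\delta(t)\,dt/t=\ep|X|^2\ln(|X|\vee1)$, which gives (iii).
\hfill$\Box$

\end{document}
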